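\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PW}{PW_{\tau}^{p}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Restriction theorem for $N$-Carleson sequences]{A Short Proof of the
Restriction Theorem on Paley-Wiener Spaces $PW_{\tau}^{p}$ for $N$-Carleson
Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a relatively dense sequence which is a union of $N$ Carleson
sequences in every horizontal half-plane. Gaunard proved that restriction to
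$\Lambda$ maps $\PW$ ($1<p<\infty$) isomorphically onto a space defined by
divided differences exactly when the generating function of $\Lambda$ has type
$\tau$ and satisfies a Muckenhoupt condition. We give a short direct proof.
The Muckenhoupt condition is read off from the product rule for commutators
with the Cauchy integral, and the interpolation problem is solved by gluing
two Hardy space interpolants along the real axis.
\end{abstract}


\maketitle

\section{Introduction}

Given a space of analytic functions and a sequence $\Lambda$ of distinct points
in their domain, one would like to know the kernel and the range of the
\emph{restriction operator}
\[
R_{\Lambda}:f\mapsto\left(f(\lambda)\right)_{\lambda\in\Lambda}.
\]
In Hardy spaces, the theorems of Carleson \cite{Ca58} and Shapiro--Shields
\cite{SS61} identify the range with a weighted $l^{p}$ space when $\Lambda$ is a
Carleson sequence. If $\Lambda$ is only a union of $N$ such sequences, its points
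may gather in small groups, and the values on each group have to be measured by
divided differences. This is due to Vasyunin \cite{Va84}, Hartmann \cite{Ha96}
and Bruna--Nicolau--\O yma \cite{BNO96}.

\bigskip

We are concerned with the \emph{Paley-Wiener space} $\PW$ of entire functions of
exponential type at most $\tau$ that belong to $L^{p}(\R)$. Here the answer
involves the \emph{Muckenhoupt condition} on a weight $w$,
\[
(A_{p})\qquad\sup_{I}\left(\frac{1}{|I|}\int_{I}w\right)
\left(\frac{1}{|I|}\int_{I}w^{-\frac{1}{p-1}}\right)^{p-1}<\infty,
\]
where $I$ runs over the bounded intervals of $\R$. For Carleson sequences, the
cases where $R_{\Lambda}$ is an isomorphism were determined by Pavlov, Nikolskii
and Minkin when $p=2$ (see \cite{Pa79,HNP81,Mi92}), and by Lyubarskii and Seip
\cite{LS97} when $1<p<\infty$. Groups of points were studied for $p=2$ by Minkin
\cite{Mi96} and Avdonin--Ivanov \cite{AI01}. The general result, Theorem
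\ref{thm:main} below, is the main theorem of Gaunard \cite{Gau}.

The proof in \cite{Gau} is modelled on \cite{LS97}. For necessity it passes
through a discrete Hilbert transform and a discrete Muckenhoupt condition, and
returns to the real line by estimating infinite products. For sufficiency it
factors the generating function $S$, bounds it from below, moves the condition
$(A_{p})$ to another line, and concludes by duality, residues and Hartmann's
theorem.

\bigskip

Our aim is to prove the theorem without these steps. Both implications come from
the formula
\begin{equation}\label{eq:glue}
f=g_{\pm}-S\,\cC u\quad\text{for }\pm\im z>0,
\qquad\text{where }Su=g_{+}-g_{-}\text{ on }\R
\end{equation}
and $\cC u$ is the Cauchy integral of $u$. The function $f$ has no jump across
$\R$, and it takes the same values as $g_{\pm}$ on $\Lambda$. If we start from
Hardy space interpolants $g_{\pm}$, then \eqref{eq:glue} solves the interpolation
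problem in $\PW$. If we start from a test function $u$ and take
$g_{\pm}=\cC(Su)$, then $f$ is a commutator, and the boundedness of
$R_{\Lambda}^{-1}$ turns into a weighted inequality for $\cC$. We rely only on
textbook theorems, which are stated where they are needed. No result of
\cite{LS97}, \cite{Gau} or \cite{Ha96} is assumed, so the argument is also a
shorter route to the Muckenhoupt criterion when $N=1$.

Several ideas are borrowed. That the problem reduces to a weighted Riesz
projection is Pavlov's insight \cite{Pa79}; see Alemany and Nitzan \cite{AN25}
for a recent account when $p=2$ and $\Lambda\subset\R$. The construction of $S$
from a single interpolating function is taken from \cite{LS97}, and the removal
of its zeros near $\R$ by a Blaschke product is used in \cite{LS97,Gau}.
Measuring data on a group by their holomorphic extensions follows Luecking
\cite{Lu}. Gluing by a Cauchy integral is the classical solution of an additive
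Cousin problem. What we add is the use of \eqref{eq:glue} on two overlapping
half-planes, and the commutator identity \eqref{eq:leibniz}.

\bigskip

Sections \ref{sec:dd} and \ref{sec:carleson} contain what we need about divided
differences and $N$-Carleson sequences. The theorem is stated in Section
\ref{sec:main} and proved in Section \ref{sec:proofs}.

\bigskip

We close with notation. Throughout, $\tau>0$, $1<p<\infty$ and $1/p+1/q=1$. We
write $\|\cdot\|_{p}$ for the norm of $L^{p}(\R)$, $D(z,t)$ for an open Euclidean
disc, and
\[
\ang{z}:=1+|\im z|.
\]
A \emph{half-plane} $\Pi$ is always open and bounded by a horizontal line, and
$\C^{\pm}:=\{\pm\im z>0\}$. The norm of the Hardy space $H^{p}(\Pi)$ is the
supremum of the $L^{p}$ norms over horizontal lines in $\Pi$. Constants hidden in
$\lesssim$ and $\asymp$ may depend on $p$, $\tau$, $\Lambda$ and the geometric
choices fixed along the way. They never depend on the group of points or on the
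function being estimated.

\section{Divided Differences}\label{sec:dd}

All our local estimates are instances of the maximum principle in the following
form. Let $U$ be a bounded open set, and let $b$ be holomorphic near
$\overline{U}$ with $|b|\geq c>0$ on $\partial U$. If $G$ and $G/b$ are
holomorphic in $U$, then
\begin{equation}\label{eq:max}
\sup_{U}|G/b|\leq c^{-1}\sup_{U}|G|.
\end{equation}

\begin{defn}
Let $\sigma=\{\mu_{1},\dots,\mu_{m}\}$ consist of distinct points. Put either
\[
b_{k}(z)=z-\mu_{k}\quad(1\le k\le m)\qquad\text{or}\qquad
b_{k}(z)=\frac{z-\mu_{k}}{z-\overline{\mu_{k}}}\quad(1\le k\le m),
\]
the second choice being allowed when $\sigma$ lies in $\C^{+}$ or in $\C^{-}$.
For a function $v$ on $\sigma$, set
\begin{equation}\label{eq:rec}
v_{0}:=v,\qquad v_{k}:=\frac{v_{k-1}-v_{k-1}(\mu_{k})}{b_{k}}
\quad\text{on }\{\mu_{k+1},\dots,\mu_{m}\}.
\end{equation}
The numbers $\Delta_{\sigma}^{k}v:=v_{k}(\mu_{k+1})$, $0\leq k<m$, are the
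\emph{divided differences} of $v$. They are called \emph{Euclidean} for the first
choice and \emph{pseudohyperbolic} for the second.
\end{defn}

\begin{lem}\label{lem:dd}
Let $U\supset\sigma$ be bounded and open. Suppose that $|b_{k}|\leq C$ in $U$ and
$|b_{k}|\geq c>0$ on $\partial U$ for every $k$. Then, with constants depending
only on $c$, $C$ and $m$,
\[
\max_{k}\left|\Delta_{\sigma}^{k}v\right|\asymp
\inf\Big\{\sup_{U}|G|:\ G\text{ holomorphic in }U,\ G|\sigma=v\Big\}.
\]
\end{lem}

\begin{proof}
If $G$ extends $v$, the recursion \eqref{eq:rec} applied to $G$ gives holomorphic
extensions $G_{k}$ of $v_{k}$. By \eqref{eq:max},
$\sup_{U}|G_{k}|\leq(2/c)\sup_{U}|G_{k-1}|$. Conversely, iterating
$v_{k-1}=\Delta_{\sigma}^{k-1}v+b_{k}v_{k}$ shows that Newton's sum
$\sum_{k=0}^{m-1}(\Delta_{\sigma}^{k}v)\,b_{1}\cdots b_{k}$ extends $v$.
\end{proof}

\section{$N$-Carleson Sequences}\label{sec:carleson}

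Let $\Pi$ be a half-plane. Denote by $\ell(z)$ the distance from $z$ to
$\partial\Pi$ and by $z^{*}$ the reflection of $z$ in $\partial\Pi$.

\begin{defn}
A sequence $\Gamma\subset\Pi$ is \emph{Carleson} if
\[
\inf_{\lambda\in\Gamma}\ \prod_{\mu\in\Gamma\setminus\{\lambda\}}
\left|\frac{\lambda-\mu}{\lambda-\mu^{*}}\right|>0,
\]
and \emph{$N$-Carleson} if it is a disjoint union of $N$ Carleson sequences.
\end{defn}

We use two classical theorems (see \cite{Ca58,SS61} and \cite[Chapters II and
VII]{Gar}).

\begin{itemize}
\item[(C1)] Let $\nu$ be a \emph{Carleson measure} on $\Pi$, that is,
$\nu(D(\xi,t))\leq Kt$ for all $\xi\in\partial\Pi$ and $t>0$. Then
$\int|F|^{s}d\nu\leq C_{s}K\|F\|_{H^{s}(\Pi)}^{s}$ for $1\leq s<\infty$.
\item[(C2)] If $\Gamma$ is a Carleson sequence, then
$\sum_{\Gamma}\ell(\lambda)\delta_{\lambda}$ is a Carleson measure, and every $v$
with $\sum_{\Gamma}\ell(\lambda)|v(\lambda)|^{p}<\infty$ is the restriction to
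$\Gamma$ of a function in $H^{p}(\Pi)$.
\end{itemize}

From now on $\Lambda\subset\C$ is \emph{$N$-Carleson in every half-plane}, meaning
that $\Lambda\cap\Pi$ is $N$-Carleson in $\Pi$ for each $\Pi$. We consider a
partition of $\Lambda$ into \emph{groups} $\sigma_{n}$ of at most $N$ points such
that, for some $c_{0},C_{0}>0$,
\begin{equation}\label{eq:groups}
\begin{aligned}
|\lambda-\mu|&\leq C_{0}\ang{\lambda}&&\text{if $\lambda,\mu$ are in the same
group,}\\
|\lambda-\mu|&\geq c_{0}\ang{\lambda}&&\text{if they are in different groups.}
\end{aligned}
\end{equation}
Pick $\lambda_{n}\in\sigma_{n}$ and put $y_{n}:=\ang{\lambda_{n}}$. For a fixed
$0<\eta\leq\frac12\min(1,c_{0})$, let
\[
\Omega_{n}:=\bigcup_{\lambda\in\sigma_{n}}D\left(\lambda,\eta\ang{\lambda}\right).
\]
By \eqref{eq:groups} these open sets are pairwise disjoint,
$\operatorname{diam}\Omega_{n}\lesssim y_{n}$, and $\ang{z}\asymp y_{n}$ on
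$\overline{\Omega_{n}}$. For a set $M$ of indices we write
\[
\Lambda_{M}:=\bigcup_{n\in M}\sigma_{n},\qquad
\Omega_{M}:=\bigcup_{n\in M}\Omega_{n},\qquad
\|G\|_{M}^{p}:=\sum_{n\in M}y_{n}\sup_{\Omega_{n}}|G|^{p}.
\]

The next statement is essentially Hartmann's theorem, in the form given in
\cite{Lu}. We prove it by running Newton's scheme with Blaschke products in place
of the $b_{k}$; a related recursion appears in \cite{MOO}.

\begin{prop}\label{prop:hardy}
Suppose that $\Omega_{M}\subset\Pi$ and $\ell\geq1$ on $\Omega_{M}$.
\begin{itemize}
\item[(a)] $\|F\|_{M}\lesssim\|F\|_{H^{p}(\Pi)}$ for all $F\in H^{p}(\Pi)$.
\item[(b)] The Blaschke product $B$ of $\Lambda_{M}$ in $\Pi$ satisfies
$|B|\gtrsim1$ on $\Pi\setminus\Omega_{M}$, and so on each $\partial\Omega_{n}$,
$n\in M$.
\item[(c)] If $G$ is holomorphic in $\Omega_{M}$ and $\|G\|_{M}<\infty$, then some
$g\in H^{p}(\Pi)$ equals $G$ on $\Lambda_{M}$.
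\end{itemize}
\end{prop}

\begin{proof}
Note that $\ell(z)\asymp\ang{z}\asymp y_{n}$ on $\overline{\Omega_{n}}$ for
$n\in M$, and that $\nu:=\sum_{\Lambda_{M}}\ell(\lambda)\delta_{\lambda}$ is a
Carleson measure by (C2).

(a) Let $z_{n}$ maximize $|F|$ on $\overline{\Omega_{n}}$. If $z_{n}\in D(\xi,t)$
with $\xi\in\partial\Pi$, then $y_{n}\lesssim t$, and hence
$|\lambda_{n}-\xi|\lesssim t$. Comparison with $\nu$ shows that
$\sum_{M}y_{n}\delta_{z_{n}}$ is a Carleson measure with a constant independent
of $F$. Now apply (C1).

(b) Let $z\in\Pi\setminus\Omega_{M}$ and $\lambda\in\Lambda_{M}$. Then
$|z-\lambda|\gtrsim\ell(\lambda)$, so
$\rho_{\lambda}:=|z-\lambda|/|z-\lambda^{*}|\gtrsim1$. Therefore
\[
\log\frac{1}{|B(z)|}\lesssim\sum_{\lambda\in\Lambda_{M}}(1-\rho_{\lambda}^{2})
=4\ell(z)\int\frac{d\nu(\zeta)}{|\zeta-z^{*}|^{2}}\lesssim1,
\]
by (C1) with $s=2$ and $F(\zeta)=1/(\zeta-z^{*})$.

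(c) Split $\Lambda_{M}$ into Carleson sequences $\Gamma_{1},\dots,\Gamma_{N}$ with
Blaschke products $B_{1},\dots,B_{N}$, and put $G_{0}:=G$. Suppose $G_{j-1}$ is
holomorphic in $\Omega_{M}$ with $\|G_{j-1}\|_{M}<\infty$. By (C2), some
$g_{j}\in H^{p}(\Pi)$ equals $G_{j-1}$ on $\Gamma_{j}$. Then
\[
G_{j}:=(G_{j-1}-g_{j})/B_{j}
\]
is holomorphic in $\Omega_{M}$. Since $|B_{j}|\geq|B|$, parts (a), (b) and
\eqref{eq:max} give $\|G_{j}\|_{M}<\infty$. After $N$ steps,
$g:=g_{1}+B_{1}g_{2}+\dots+B_{1}\cdots B_{N-1}g_{N}$ satisfies
$G-g=B_{1}\cdots B_{N}G_{N}$, which vanishes on $\Lambda_{M}$.
\end{proof}

\section{Main Result}\label{sec:main}

\subsection{An adapted partition}

We call a partition satisfying \eqref{eq:groups} \emph{adapted} if its groups are
divided into two classes as follows. The \emph{near} groups all lie in one
horizontal strip. Each \emph{far} group lies in $\{\im z\geq\epsilon\}$ or in
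$\{\im z\leq-\epsilon\}$, for a fixed $\epsilon>0$.

\begin{rem}
The partitions of \cite[Section 4.1]{Gau} are adapted. Their near groups have
bounded diameters and are uniformly separated. Their far groups have small
pseudohyperbolic diameters and are pseudohyperbolically separated from the other
points of their half-plane. As $|\im\lambda|\asymp\ang{\lambda}$ on far groups,
this gives \eqref{eq:groups}.

One can also build an adapted partition directly. Join $\lambda$ to $\mu$ when
$|\lambda-\mu|<c_{0}\max(\ang{\lambda},\ang{\mu})$, take the connected components
as groups, and call a group near if it meets $\{|\im z|<1\}$. For small $c_{0}$
no component has more than $N$ points, because the Carleson sequences that make
up $\Lambda$ in $\{\im z>-2\}$ and in $\{\im z<2\}$ are pseudohyperbolically
separated.
\end{rem}

Fix an adapted partition and an ordering of each group. We use Euclidean divided
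differences on near groups and pseudohyperbolic ones on far groups. Put
$e_{n}(z):=e^{i\tau z}$ if $\sigma_{n}$ meets $\C^{+}\cup\R$, and
$e_{n}(z):=e^{-i\tau z}$ otherwise. The trace space $X=X_{\tau}^{p}(\Lambda)$
consists of the $a\in\C^{\Lambda}$ for which
\[
\|a\|_{X}^{p}:=\sum_{n}y_{n}\sum_{k=0}^{|\sigma_{n}|-1}
\left|\Delta_{\sigma_{n}}^{k}(e_{n}a)\right|^{p}<\infty.
\]
It is a Banach space, since the divided differences identify it with a weighted
$l^{p}$ space. Finally, let
\[
Q_{n}(z):=\prod_{\lambda\in\sigma_{n}}(z-\lambda),\qquad
d_{N}(x):=\inf_{n}|Q_{n}(x)|\quad(x\in\R).
\]

\subsection{The theorem}

We say that $\Lambda$ is \emph{relatively dense} if, for some $r>0$, every disc
$D(x,r)$ with $x\in\R$ meets $\Lambda$. In the products below, limits are locally
uniform, and the factor $1-z/\lambda$ is read as $z$ when $\lambda=0$.

\begin{defn}
The sequence $\Lambda$ satisfies $(H_{N})_{\tau,p}$ if
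\begin{itemize}
\item[(i)] $\displaystyle S(z):=\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\
|\lambda|<R}\left(1-\frac{z}{\lambda}\right)$ exists and has exponential type
exactly $\tau$;
\item[(ii)] the weight $(|S|/d_{N})^{p}$ satisfies $(A_{p})$.
\end{itemize}
\end{defn}

\begin{thm}[Gaunard]\label{thm:main}
Let $N\geq1$, $\tau>0$ and $1<p<\infty$. Assume that $\Lambda$ is relatively dense
and $N$-Carleson in every half-plane. Then $R_{\Lambda}:\PW\to
X_{\tau}^{p}(\Lambda)$ is an isomorphism if and only if $(H_{N})_{\tau,p}$ holds.
\end{thm}

\begin{rem}
The adapted partition is arbitrary, so the theorem covers the space
$X_{\tau,\epsilon}^{p}(\Lambda)$ of \cite{Gau} for every $\epsilon>0$, and in
particular for $\epsilon=r$. The discrete version of (ii), an intermediate step
in \cite{LS97,Gau}, plays no role here and is not discussed.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Paley-Wiener spaces and Cauchy integrals}

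We recall three standard results.

\smallskip

\emph{The Plancherel--P\'olya inequality} \cite{Le96}. If $f\in PW_{t}^{s}$ with
$t\geq0$ and $1\leq s<\infty$, then $\|f(\cdot+iy)\|_{s}\leq e^{t|y|}\|f\|_{s}$
for all real $y$. In particular $PW_{0}^{1}=\{0\}$, because its elements are
bounded in $\C$ by the mean value property.

\smallskip

\emph{The Cartwright--Levinson theorem} \cite[Lectures 16 and 17]{Le96}. Let
$F\not\equiv0$ be entire of exponential type, with $F/(1+|x|)\in L^{s}(\R)$ for
some $1\le s<\infty$, so that $F$ is in the Cartwright class. Then the product
$P_{F}(z):=\lim_{R\to\infty}\prod_{|\mu|<R}(1-z/\mu)$ over the zeros of $F$
exists. If $t_{F}$ is the type of $P_{F}$ and $n_{F}(R)$ is the number of zeros
in $D(0,R)$, then
\begin{equation}\label{eq:cartwright}
F=ce^{i\kappa z}P_{F}\ \ (\kappa\in\R),\qquad t_{F}\leq\operatorname{type}F,
\qquad\lim_{R\to\infty}\frac{n_{F}(R)}{R}=\frac{2t_{F}}{\pi}.
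\end{equation}
(The density is often expressed through the length of the indicator diagram. That
of $P_{F}$ is $[-it_{F},it_{F}]$, since $P_{F}(z)/\overline{P_{F}(\bar z)}$ is a
quotient of Blaschke products in $\C^{+}$.)

\smallskip

\emph{The theorems of M.~Riesz and Hunt--Muckenhoupt--Wheeden} \cite{HMW73},
\cite[Chapters III and VI]{Gar}. When $u/(1+|x|)\in L^{1}(\R)$, put
\[
\cC u(z):=\frac{1}{2\pi i}\int_{\R}\frac{u(t)}{t-z}\,dt\qquad(z\notin\R).
\]
Its boundary values $\cC_{\pm}u$ from $\C^{\pm}$ satisfy
$\cC_{+}u-\cC_{-}u=u$, and they are attained continuously if $u$ is smooth. We
have $\|\cC u\|_{H^{p}(\C^{\pm})}\lesssim\|u\|_{p}$. If $W$ is continuous and has
no zeros on $\R$, then $|W|^{p}$ satisfies $(A_{p})$ if and only if
\begin{equation}\label{eq:hmw}
\|W\cC_{+}u\|_{p}\lesssim\|Wu\|_{p}
\end{equation}
for all bounded $u$ with compact support. In that case \eqref{eq:hmw} holds
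whenever $Wu\in L^{p}$, and moreover $W/(1+|x|)\in L^{p}$ and
$W^{-1}/(1+|x|)\in L^{q}$. By H\"older's inequality, the last fact gives
\begin{equation}\label{eq:holder}
Wu\in L^{p}\ \Longrightarrow\ u/(1+|x|)\in L^{1}.
\end{equation}

\subsection{Two overlapping half-planes}

Take $\eta$ so small that $\eta\ang{\lambda}\leq|\im\lambda|/2$ on far groups.
Lemma \ref{lem:dd} then applies to every pair $(\sigma_{n},\Omega_{n})$ with
uniform constants. Indeed, for a near group $|b_{k}|\lesssim1$ in $\Omega_{n}$
and $|b_{k}|\geq\eta$ on $\partial\Omega_{n}$. For a far group $|b_{k}|\leq1$ in
$\Omega_{n}$ and $|b_{k}|\geq\eta/(\eta+2)$ on $\partial\Omega_{n}$. Hence
\begin{equation}\label{eq:norm}
\|a\|_{X}^{p}\asymp\inf_{G}\ \sum_{n}y_{n}\sup_{\Omega_{n}}|e_{n}G|^{p},
\end{equation}
where $G$ runs over the holomorphic functions on $\Omega:=\bigcup_{n}\Omega_{n}$
with $G|\Lambda=a$. Divided differences will not appear again.

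Let $M^{\pm}$ be the set of $n$ for which $\Omega_{n}$ meets $\{\pm\im z>-1\}$,
and put $\Lambda^{\pm}:=\Lambda_{M^{\pm}}$. Every index is in $M^{+}\cup M^{-}$.
For $n\in M^{\pm}$, either $\Omega_{n}\subset\C^{\pm}$ or $y_{n}\asymp1$. It
follows that
\begin{equation}\label{eq:en}
|e_{n}(z)|\asymp|e^{\pm i\tau z}|\lesssim1\qquad(z\in\Omega_{n},\ n\in M^{\pm}).
\end{equation}
It also follows that, for a large $h\geq1$, Proposition \ref{prop:hardy} applies
to $M^{\pm}$ in the half-plane
\[
\Pi^{\pm}:=\{\pm\im z>-h\}.
\]
Let $E^{\pm}$ be the space of functions $g$ with
$\|g\|_{E^{\pm}}:=\|e^{\pm i\tau z}g\|_{H^{p}(\Pi^{\pm})}<\infty$. It contains
$H^{p}(\Pi^{\pm})$ and, by the Plancherel--P\'olya inequality, $\PW$. Both
inclusions are continuous. Together with \eqref{eq:norm}, \eqref{eq:en} and
Proposition \ref{prop:hardy}(a), this shows that \emph{$R_{\Lambda}:\PW\to X$ is
always bounded.}

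From now on, $B$ is the Blaschke product of $\Lambda^{+}$ in $\Pi^{+}$.

\begin{lem}\label{lem:divide}
We have $|B|\asymp d_{N}$ on $\R$. If $g_{+}\in E^{+}$ and $g_{-}\in E^{-}$ agree
on $\Lambda^{+}\cap\Lambda^{-}$, then
\begin{equation}\label{eq:divide}
\left\|\frac{g_{+}-g_{-}}{B}\right\|_{p}\lesssim
\|g_{+}\|_{E^{+}}+\|g_{-}\|_{E^{-}}.
\end{equation}
\end{lem}

\begin{proof}
Relative density gives $d_{N}\lesssim1$, and $|Q_{m}|\geq\eta^{N}$ outside
$\Omega_{m}$. With Proposition \ref{prop:hardy}(b), we get
$|B|\asymp1\asymp d_{N}$ on $\R\setminus\Omega$.

Now suppose that $\Omega_{n}$ meets $\R$. Then $n\in M^{+}\cap M^{-}$,
$y_{n}\asymp1$, and $d_{N}\asymp|Q_{n}|$ on $\R\cap\Omega_{n}$. The functions $B$
and $Q_{n}$ have the same zeros in $\Omega_{n}$, are $\lesssim1$ in modulus
there, and are $\gtrsim1$ in modulus on $\partial\Omega_{n}$. Applying
\eqref{eq:max} to $B/Q_{n}$ and to $Q_{n}/B$, we find $|B|\asymp|Q_{n}|$ in
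$\Omega_{n}$. This proves the first claim.

For the same $n$, \eqref{eq:max} gives
\[
\int_{\R\cap\Omega_{n}}\left|\frac{g_{+}-g_{-}}{B}\right|^{p}dx\lesssim
\sup_{\Omega_{n}}|e^{i\tau z}g_{+}|^{p}+\sup_{\Omega_{n}}|e^{-i\tau z}g_{-}|^{p}.
\]
Sum over these $n$ using Proposition \ref{prop:hardy}(a). The integral over
$\R\setminus\Omega$ is $\lesssim\|g_{+}\|_{p}^{p}+\|g_{-}\|_{p}^{p}$, and
\eqref{eq:divide} follows.
\end{proof}

When $S$ exists, its zeros are simple and are the points of $\Lambda$. We then
set
\[
W:=S/B.
\]
This function is holomorphic in $\Pi^{+}$ and has no real zeros, and
$|S|\leq|W|$ on $\R$. By the lemma, \emph{condition \textup{(ii)} says that
$|W|^{p}$ satisfies $(A_{p})$.}

\subsection{Necessary conditions}

Assume that $R_{\Lambda}$ is an isomorphism.

\smallskip

\emph{Condition \textup{(i)}.} Fix $\gamma\in\Lambda$, let $f_{\gamma}\in\PW$
equal $1$ at $\gamma$ and $0$ on the rest of $\Lambda$, and put
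$F:=(z-\gamma)f_{\gamma}$. If $F$ had a zero $\mu$ outside $\Lambda$, or a
multiple zero $\mu$, then $F/(z-\mu)$ would be a nonzero element of
$\ker R_{\Lambda}$. So, by \eqref{eq:cartwright}, $S=P_{F}$ exists, has type
$t\leq\tau$, and $S/(1+|x|)\in L^{p}$. If $t<\tau$, then
\[
S(z)\,\frac{\sin\left((\tau-t)(z-\gamma)\right)}{z-\gamma}
\]
would again be a nonzero element of $\ker R_{\Lambda}$. Hence $t=\tau$.

\smallskip

\emph{Condition \textup{(ii)}.} Let $u$ be bounded with compact support in $\R$.
For $F$ holomorphic in $\Pi^{+}$ or in $\C$, the commutator
\[
T_{F}u(z):=\frac{1}{2\pi i}\int_{\R}\frac{F(z)-F(t)}{t-z}\,u(t)\,dt
\]
is holomorphic in the same domain, and equals $F\,\cC u-\cC(Fu)$ off $\R$. Put
\[
f:=T_{S}u,\qquad g:=T_{B}(Wu).
\]
Since $S=BW$, the terms $\cC(Su)$ cancel in $f-g$, and we obtain the product rule
\begin{equation}\label{eq:leibniz}
f-g=B\,T_{W}u\qquad\text{in }\Pi^{+}.
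\end{equation}

The entire function $f$ is $O\big((1+|S(z)|)/|z|\big)$ at infinity, so
$f\in\PW$. Since $g=B\,\cC(Wu)-\cC(Su)$ and $|B|\leq1$, M.~Riesz's theorem gives
\[
\|g\|_{H^{p}(\Pi^{+})}+\|\cC(Su)\|_{H^{p}(\C^{-})}\lesssim\|Wu\|_{p}.
\]
(For $g$, the line $\R$ itself is covered by Fatou's lemma.)

By \eqref{eq:leibniz}, $f=g$ on $\Lambda^{+}$. For $n\notin M^{+}$ we have
$\Omega_{n}\subset\{\im z\leq-1\}$ and $f=-\cC(Su)$ on $\sigma_{n}$. We may
therefore use \eqref{eq:norm} with $G=g$ on $\Omega_{M^{+}}$ and $G=-\cC(Su)$ on
the rest of $\Omega$. By \eqref{eq:en} and Proposition \ref{prop:hardy}(a),
applied in $\Pi^{+}$ and in $\C^{-}$,
\[
\|f\|_{p}\lesssim\|R_{\Lambda}f\|_{X}\lesssim\|Wu\|_{p}.
\]
Now \eqref{eq:leibniz} and \eqref{eq:divide}, with $g_{+}=g$ and $g_{-}=f$, give
$\|T_{W}u\|_{p}\lesssim\|Wu\|_{p}$. Consequently
\[
\|W\cC_{+}u\|_{p}\leq\|T_{W}u\|_{p}+\|\cC_{+}(Wu)\|_{p}\lesssim\|Wu\|_{p}.
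\]
This is \eqref{eq:hmw}, so $|W|^{p}$ satisfies $(A_{p})$.

\subsection{Sufficient conditions}

Assume $(H_{N})_{\tau,p}$. Since $R_{\Lambda}$ is a bounded operator between
Banach spaces, it is enough to show that it is bijective.

\smallskip

\emph{Injectivity.} Suppose that $f\in\PW$ vanishes on $\Lambda$ and
$f\not\equiv0$. The function $\psi:=f/S$ is entire, and it is of exponential type
as a quotient of two such functions. By \eqref{eq:divide} with $g_{+}=f$ and
$g_{-}=0$, we have $W\psi=f/B\in L^{p}$. Hence $\psi/(1+|x|)\in L^{1}$ by
\eqref{eq:holder}. Also $S/(1+|x|)\in L^{p}$, because $|S|\leq|W|$. Thus
\eqref{eq:cartwright} applies to $f$, $S$ and $\psi$. As $P_{S}=S$ and
$n_{\psi}=n_{f}-n_{S}$, it yields $t_{\psi}=t_{f}-\tau\leq0$.

So $P_{\psi}$ has type zero, and $P_{\psi}/(1+|x|)\in L^{1}$. The latter rules out
$P_{\psi}\equiv1$, so $P_{\psi}$ has a zero $\mu$. Then $P_{\psi}/(z-\mu)$ is a
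nonzero element of $PW_{0}^{1}$, which is impossible.

\smallskip

\emph{Surjectivity.} Let $a\in X$, and choose an extension $G$ for which the sum
in \eqref{eq:norm} is finite. By \eqref{eq:en}, Proposition \ref{prop:hardy}(c)
applies to $e^{\pm i\tau z}G$ and provides $g_{\pm}\in E^{\pm}$ with $g_{\pm}=a$
on $\Lambda^{\pm}$. All points of $\Lambda$ with $|\im\lambda|<1$ belong to
$\Lambda^{+}\cap\Lambda^{-}$, so
\[
u:=(g_{+}-g_{-})/S
\]
is holomorphic near $\R$. By \eqref{eq:divide}, $Wu\in L^{p}$, and by
\eqref{eq:holder}, $\cC u$ is defined. Put
\[
f:=g_{\pm}-S\,\cC u\qquad\text{in }\C^{\pm}.
\]
Both expressions extend continuously to $\R$, where their difference is
$g_{+}-g_{-}-Su=0$. Hence $f$ is entire. As $S$ vanishes on $\Lambda$, we have
$f(\lambda)=g_{\pm}(\lambda)=a(\lambda)$ whenever $\pm\im\lambda\geq0$. On $\R$ we
have $|f|\leq|g_{+}|+|W\cC_{+}u|$, so $f\in L^{p}$ by \eqref{eq:hmw}.

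It remains to check the type. Write $y=\im z$. The function
$e^{\pm i\tau z}g_{\pm}$ is bounded in $\C^{\pm}$, and
$|t+i|/|t-z|\leq1+|z+i|/|y|$ for real $t$. Therefore, for each $\tau'>\tau$,
\[
|f(z)|\leq C_{\tau'}\,e^{\tau'|z|}\left(1+|y|^{-1}\right),
\]
with $C_{\tau'}$ independent of $z$. The subharmonic function $|f|^{1/2}$ is at
most its mean over $D(z,1)$, and the means of $|y|^{-1/2}$ over unit discs are
bounded. So the factor $1+|y|^{-1}$ can be dropped. Thus $f\in\PW$ and
$R_{\Lambda}f=a$, which completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
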